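\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\st}{\operatorname{st}}

\begin{document}

\title{Moser's Shadow Problem in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1966, Moser asked how many vertices can be guaranteed in some planar shadow of a $3$-polytope with $n$ vertices. The answer, of order $\log n/\log\log n$, follows from work of Chazelle, Edelsbrunner, and Guibas. Here we solve the problem for $k$-dimensional shadows of $d$-polytopes for all fixed $2\le k<d$. We show that the answer has order $(\log n/\log\log n)^{1/r}$, where $r=\lfloor (d-2)/(k-1)\rfloor$. The lower bound comes from counting coherent subdivisions, and the matching examples hide small polytopes at the centers of cross-polytopes.
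\end{abstract}

\maketitle

\section{Introduction}

In his 1966 list of problems in combinatorial geometry \cite{Moser}, Moser asked for the largest number $s$ such that every $3$-polytope with $n$ vertices casts a shadow with at least $s$ vertices. The question was repeated in the problem collections \cite{Shephard,CFG}. Chazelle, Edelsbrunner, and Guibas \cite{CEG} proved that every subdivision of the plane into $n$ convex cells has a line meeting $\Omega(\log n/\log\log n)$ of them, and that this is best possible. Lagarias, Luo, and Padrol \cite{LLP} later showed that this work answers Moser's question with the same order of growth.

The question makes sense for $k$-dimensional shadows of $d$-dimensional polytopes, and this general problem was left open in \cite{LLP}. The closest result is due to T\'oth \cite{Toth}, who extended the theorem on lines to convex subdivisions in every dimension. Applied to normal fans, it gives every $d$-polytope with $n$ vertices a planar shadow with $\Omega((\log n/\log\log n)^{1/(d-2)})$ vertices. However, his extremal subdivisions are not constructed as normal fans of polytopes, and his theorem concerns only lines. To our knowledge, the order of growth was not known for any pair $(d,k)$ with $2\le k<d$ other than $(3,2)$. In this note, we determine it for all such pairs.

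Our approach comes from the theory of fiber polytopes \cite{BS}, in which the lower boundary of a shadow is called a \emph{coherent subdivision}, or a \emph{coherent monotone path} when the shadow is a generic polygon. Black and De Loera \cite{BDL} characterized the coherent monotone paths on the cross-polytope $\diamond^{n}=\conv(\pm e_1,\dots,\pm e_n)$ by combining two observations. Antipodal pairs of vertices obstruct coherence, while on independent vertices the heights that define a shadow may be prescribed freely. Similarly, we use antipodal pairs to hide vertices from almost every shadow, and independence to find the vertices of a shadow a few at a time.

For a polytope $P\subset\R^d$, let $\sigma_k(P)$ be the largest number of vertices of $\pi(P)$ over all linear maps $\pi:\R^d\to\R^k$. Let $\mathfrak{s}(n,d,k)$ be the minimum of $\sigma_k(P)$ over all $d$-polytopes with $n$ vertices. All asymptotic statements are for $n\to\infty$, with constants depending only on the dimensions. Our main result is the following:

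\begin{theorem}\label{thm:main}
Fix integers $2\le k<d$, and let $r=\left\lfloor \frac{d-2}{k-1}\right\rfloor$.
\begin{enumerate}
\item[(a)] If $P$ is a $d$-polytope with $n$ vertices and $s=\sigma_k(P)$, then
\[ n\le s^{(2k+1)s^{r}}. \]
\item[(b)] For every $n>d$, there is a simplicial $d$-polytope $P$ with $n$ vertices such that
\[ \sigma_k(P)=O\big((\log n/\log\log n)^{1/r}\big). \]
\item[(c)] For every $n>d$, the bound in (b) also holds for some centrally symmetric $d$-polytope with $2n$ vertices.
\item[(d)] Consequently,
\[ \mathfrak{s}(n,d,k)=\Theta\left(\left(\frac{\log n}{\log\log n}\right)^{1/r}\right). \]
\end{enumerate}
\end{theorem}

For $k=2$, part (a) recovers the bound that follows from \cite{Toth}, and part (b) shows that polytopes attain it. For $k\ge 3$, part (a) improves the exponent $1/(d-2)$ inherited from planar shadows. The true exponent moves in jumps, and it equals $1$ precisely when $k>d/2$. For example, the $3$-dimensional shadows guaranteed for $4$-polytopes and for $5$-polytopes have the same order $\log n/\log\log n$, while for $6$-polytopes the order drops to the square root of this.

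Polarity turns shadows into sections, and normal fans turn them into flats stabbing a subdivision. Call a subdivision of $\R^D$ \emph{regular} if its cells are the domains of linearity of a convex piecewise linear function. Then Theorem \ref{thm:main} and its proof yield the following corollary:

\begin{cor}\label{cor:main}
Fix integers $2\le k<d$, and let $r$ be as above.
\begin{enumerate}
\item[(a)] Through any interior point of a $d$-polytope with $n$ facets, there is a $k$-dimensional section with $\Omega((\log n/\log\log n)^{1/r})$ facets.
\item[(b)] For any regular subdivision of $\R^{d-1}$ with $n$ cells, there is a $(k-1)$-flat meeting the interiors of $\Omega((\log n/\log\log n)^{1/r})$ cells.
\end{enumerate}
Both bounds are best possible up to a constant factor.
\end{cor}

The case $k=2$ says that every $d$-polytope with $n$ vertices has, for some orientation, a coherent monotone path of length $\Omega((\log n/\log\log n)^{1/(d-2)})$, and that no larger order can be promised. Such paths are the ones followed by the shadow simplex method. At the opposite extreme, Black and Xue \cite{BX} constructed oriented polytopes on which every coherent monotone path is exponentially long in the dimension. The parameter $\sigma_2$ also appears in algebraic complexity under the name \emph{shadow complexity} (see \cite{HY}).

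\section{Background}\label{sec:bg}

We use standard facts about polytopes as found in \cite{Ziegler}. A \emph{shadow} of $P$ is an image of $P$ under a linear map. A shadow of a shadow is again a shadow, so $\sigma_k(\pi(P))\le\sigma_k(P)\le\sigma_{k+1}(P)$ for every linear map $\pi$. A sufficiently small perturbation of $\pi$ does not decrease the number of vertices of $\pi(P)$. Hence, for a $d$-polytope $P\subset\R^d$ and $k\le d$, the maximum $\sigma_k(P)$ is attained by a map that is surjective and is injective on the vertex set. In particular, allowing only orthogonal projections gives the same number.

\begin{defn}[Following \cite{BS}]
Let $P\subset\R^e$ be a polytope, let $\pi:\R^e\to\R^{k-1}$ be linear, and let $\psi$ be a linear functional on $\R^e$. The lower faces of the shadow $(\pi,\psi)(P)\subset\R^k$ project to a subdivision of $\pi(P)$, called the \emph{coherent subdivision} induced by $\psi$. We write $V(\psi)$ for the set of vertices of $P$ that uniquely minimize $\psi+\lambda\circ\pi$ for some linear functional $\lambda$ on $\R^{k-1}$.
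\end{defn}

The elements of $V(\psi)$ map to distinct vertices of $(\pi,\psi)(P)$, so $|V(\psi)|\le\sigma_k(P)$. For $k=2$ and generic choices, $V(\psi)$ is the vertex set of a coherent monotone path. On cross-polytopes, these sets are known exactly.

\begin{theorem*}[Special case of Theorem 3.2 from \cite{BDL}]
Orient $\diamond^n$ by a generic linear functional. The coherent monotone paths are exactly the monotone paths on which the two endpoints form the only antipodal pair.
\end{theorem*}

Antipodal pairs also play a role in our construction. A linear functional takes opposite values at $e_i$ and $-e_i$, so one of these two points beats the origin unless both values are zero. Suppose that we place a tiny polytope $\varepsilon Q$ at the center of $\diamond^{k-1}$, in a complementary subspace. A functional can then be maximized on $\varepsilon Q$ only if it nearly vanishes on $e_1,\dots,e_{k-1}$. These are $k-1$ independent conditions, so they cut a typical $k$-dimensional space of functionals down to a line. Thus, a typical $k$-dimensional shadow sees almost nothing of $Q$. To iterate this idea, we work with normal fans in an affine chart, as in Figure \ref{fig:hide}.

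\begin{defn}
Let $\A$ be a finite nonempty set of affine functions on $\R^D$, and let $f_\A=\max_{a\in\A}a$. A member $a$ is \emph{active} at $x$ if $a(x)=f_\A(x)$, and its \emph{cell} $C(a)$ is the set of points where it is active. We call $\A$ a \emph{diagram} if each member is the only active member at some point. A \emph{corner} is a point at which the gradients of the active members affinely span $\R^D$. A diagram is \emph{simple} if the gradients of the active members are affinely independent at every point.
\end{defn}

The cells of a diagram form a regular subdivision, and every regular subdivision arises this way. Adding the same affine function to all members changes no cell. If the gradients of $\A$ affinely span $\R^D$, then no cell contains a line, so every cell has a vertex, and this vertex is a corner. We write $\Sigma_D$ for a diagram of $D+1$ linear functions on $\R^D$ whose gradients are affinely independent and sum to zero. It is simple, and its only corner is the origin.

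From now on, $j=k-1$. The \emph{stabbing number} $\st(\A)$ is the largest number of cells of $\A$ met by a flat of dimension at most $j$. We will repeatedly use the following consequence of the openness of affine independence. For any finite set $S$ of points, there is $\rho>0$ such that the points of $S$ within distance $\rho$ of any one flat of dimension at most $j$ span a flat of dimension at most $j$.

\begin{figure}
\centering
\begin{tikzpicture}[scale=.95]
\fill[blue!12] (-4,.9)--(-2.5,.45)--(-1,.25)--(1,.25)--(2.5,.45)--(4,.9)--(4,-.9)--(2.5,-.45)--(1,-.25)--(-1,-.25)--(-2.5,-.45)--(-4,-.9)--cycle;
\draw[thick] (-4,.9)--(-2.5,.45)--(-1,.25)--(1,.25)--(2.5,.45)--(4,.9);
\draw[thick] (-4,-.9)--(-2.5,-.45)--(-1,-.25)--(1,-.25)--(2.5,-.45)--(4,-.9);
\draw[thick] (-2.5,-.45)--(-2.5,.45) (-1,-.25)--(-1,.25) (1,-.25)--(1,.25) (2.5,-.45)--(2.5,.45);
\draw[red,thick] (1.2,-1.5)--(2.3,1.5);
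\draw[red,thick,dashed] (-4.4,-.08)--(4.4,.08);
\node at (-.5,1.1) {$C(z)$};
\node at (-.5,-1.1) {$C(-z)$};
\end{tikzpicture}
\caption{A diagram on a line is squeezed between the cells of an antipodal pair $\pm z$. The steep solid line meets few cells. Only a nearly horizontal line, such as the dashed one, can meet many.}
\label{fig:hide}
\end{figure}

\section{Finding and Hiding Vertices: Shadows in Every Dimension}

In this section, we prove Theorem \ref{thm:main}. Both bounds come from a recursion that gains $k-1$ dimensions at a time. We start with the inequality behind the lower bound. Its proof rebuilds a shadow by probing beneath the facets found so far, which for polygons is the method of Eisner and Severance \cite{ES}. The point is that each probe has few possible outcomes, even when the heights $\psi$ are unknown.

\begin{theorem}\label{thm:recursion}
Let $m\ge1$ and $k\ge2$, and let $P$ be a polytope of dimension at least $m+k-1$. Then
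\[ \sigma_{m+k-1}(P)\le\big(\sigma_k(P)^k\,\sigma_m(P)\big)^{\sigma_k(P)}. \]
\end{theorem}

\begin{proof}
Let $e=m+k-1$, $s=\sigma_k(P)$, and $M=\sigma_m(P)$. Replace $P$ by a full-dimensional shadow in $\R^e$ with $\sigma_e(P)$ vertices. We still have $\sigma_k(P)\le s$ and $\sigma_m(P)\le M$, and we must bound the number of vertices of $P$. Fix a linear surjection $\pi:\R^e\to\R^{k-1}$ that is injective on these vertices. Let $U_0$ be the set of vertices that map to vertices of $\pi(P)$. Then $|U_0|\ge2$, and by taking $\lambda$ large, we see that $U_0\subseteq V(\psi)$ for every $\psi$.

Call a set $\tau$ of $k$ vertices of $P$ a \emph{frame} if $\pi(\tau)$ is affinely independent. Let $L_\tau$ be the $(k-1)$-dimensional linear space parallel to $\tau$, and note that $\pi$ is injective on $L_\tau$. The image $P_\tau$ of $P$ in $\R^e/L_\tau\cong\R^m$ has at most $M$ vertices. We call their preimages in $P$ the \emph{$\tau$-faces}.

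By independence, the values of $\lambda\circ\pi$ on $\tau$ may be prescribed freely up to a common constant. Hence, for each $\psi$, there is exactly one functional $\psi_\tau=\psi+\lambda\circ\pi$ that is constant on $\tau$. The map $\psi\mapsto\psi_\tau$ is a linear surjection onto the dual of $\R^e/L_\tau$. Call $\psi$ \emph{generic} if $\psi_\tau$ has a unique minimizer on $P_\tau$ for every frame $\tau$. This fails only within finitely many hyperplanes, so every vertex of $P$ lies in $V(\psi)$ for some generic $\psi$.

Fix a generic $\psi$. For each frame $\tau$, the functional $\psi_\tau$ is minimized over $P$ on a $\tau$-face $F_\tau$. This face lies in a translate of $L_\tau$, so $\pi$ is injective on it. Thus, any vertex of $F_\tau$ becomes the unique minimizer after adding a suitable small functional $\lambda'\circ\pi$ to $\psi_\tau$. It follows that all vertices of $F_\tau$ lie in $V(\psi)$.

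We claim that whenever $U_0\subseteq U\subsetneq V(\psi)$, there is a frame $\tau\subseteq U$ such that $F_\tau\cap U=\emptyset$. Take $v\in V(\psi)\setminus U$. Since $\pi(\conv U)=\pi(P)$, the point $\pi(v)$ lies in a full-dimensional cell of the coherent subdivision that $\psi$ induces from $\conv U$. This cell is the image of a face $G$ of $\conv U$ that minimizes some $\psi+\lambda\circ\pi$. The vertices of $G$ contain a frame $\tau$, so this functional is $\psi_\tau$. Choose $y\in G$ with $\pi(y)=\pi(v)$. Then $y\ne v$, because $v$ is a vertex of $P$ outside $U$. Since $v\in V(\psi)$, we get $\psi(v)<\psi(y)$, and therefore
\[ \psi_\tau(v)<\psi_\tau(y)=\min_{u\in U}\psi_\tau(u). \]
This proves the claim.

Hence, $V(\psi)$ is reached from $U_0$ in at most $s-2$ steps, each of which selects a frame $\tau$ in the current set and adds the vertices of one $\tau$-face. The current set never has more than $s$ elements, so each step has at most $s^kM$ options. These options do not depend on $\psi$. Thus, generic functionals give at most $s(s^kM)^{s-2}$ different sets $V(\psi)$. These sets have size at most $s$ and cover the vertices of $P$, so $P$ has at most $s^2(s^kM)^{s-2}\le(s^kM)^s$ vertices.
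\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Write $d=m+r(k-1)$ with $2\le m\le k$, and let $\ell_i=\log\sigma_{m+i(k-1)}(P)$. Then $\ell_0\le\log s$ and $\ell_r=\log n$. By Theorem \ref{thm:recursion}, $\ell_i\le s(k\log s+\ell_{i-1})$ for $1\le i\le r$. Since $s\ge2$, we obtain
\[ \log n\le s^r\log s+k(s+s^2+\dots+s^r)\log s\le(2k+1)s^r\log s. \qedhere \]
\end{proof}

We now turn to the construction. Its outline, a tree of small thin pieces, goes back to the subdivisions of \cite{CEG} and \cite{Toth}. Here the pieces must be thin in $j$ directions at once, and the subdivision must remain regular. Regularity is handled by the next lemma, which plants a copy of any diagram at a corner of another.

\begin{lemma}\label{lem:insert}
Let $\A$ and $\B$ be diagrams on $\R^D$, let $p$ be a corner of $\A$, and let $O$ be an open ball centered at $p$. There is $\delta>0$ such that, for every $q$ sufficiently close to $p$ and outside finitely many hyperplanes, there is a diagram $\A\sqcup\{b':b\in\B\}$ with the following properties, where $H(x)=q+\delta x$.
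\begin{enumerate}
\item[(i)] The cell of $b'$ lies in $O\cap H(C(b))$. The cells of $\A$ can only shrink, and they are unchanged outside $O$.
\item[(ii)] The map $H$ takes every corner of $\B$ to a corner of the new diagram lying in $O$.
\item[(iii)] The gradient of each $b'$ is interior to the convex hull of the gradients of $\A$.
\item[(iv)] If $\A$ and $\B$ are simple, then so is the new diagram.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate so that $p=0$. After adding a common affine function, we may assume that $f_\A(0)=0$ and that the convex hull of the gradients active at $0$ contains the ball of some radius $\alpha>0$ about the origin. Then $f_\A(x)\ge\alpha\|x\|$ for all $x$. Shrink $O$ until each member of $\A$ is the only active member at some point outside $O$, and let $\rho$ be its radius. Choose $\beta>0$ with $\beta\|\nabla b\|\le\alpha/2$ for all $b\in\B$. For $\gamma\in[\alpha\rho/8,\alpha\rho/4]$, define
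\[ b'(x)=\gamma+\beta\delta\, b(H^{-1}(x))=\gamma+\beta\,\nabla b\cdot(x-q)+\beta\delta\,b(0). \]
Property (iii) is immediate. For small $\delta$ and $\|q\|$, we have $|b'(x)-\gamma|\le\alpha\|x\|/2+\alpha\rho/32$ for all $x$. Thus, $b'(x)<\alpha\|x\|\le f_\A(x)$ whenever $\|x\|\ge\rho$. The functions $b'$ compare at $H(x)$ as the functions $b$ compare at $x$, so (i) follows.

The same estimate shows that every $b'$ exceeds $f_\A$ on the neighborhood
\[ Z=\{x: f_\A(x)+\alpha\|x\|/2<3\alpha\rho/32\}\subseteq O \]
of the origin. Let $E$ be a finite set containing the corners of $\B$ and, for each $b\in\B$, a point where only $b$ is active. For small $\delta$ and $\|q\|$, we have $H(E)\subset Z$. Hence, the union is a diagram and (ii) holds. Fix such a $\delta$.

For (iv), suppose that the members of $A\subseteq\A$ and the functions $b'$ with $b\in B\subseteq\B$ are all active at one point, and that their gradients are affinely dependent. The gradients of $A$ alone and of $B$ alone are affinely independent. No gradient depends on $\gamma$ or $q$, so for each such pair $(A,B)$, we may fix in advance an affine dependence with coefficients $\lambda_a$ and $\mu_b$. The function $\sum\lambda_aa+\sum\mu_bb'$ is constant and vanishes at the common point. Evaluating it at $0$ gives
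\[ \gamma\sum\mu_b-\beta\Big(\sum\mu_b\nabla b\Big)\cdot q=-\sum\lambda_aa(0)-\beta\delta\sum\mu_bb(0). \]
The independence of $A$ gives $\mu\ne0$, and then the independence of $B$ gives $(\sum\mu_b,\sum\mu_b\nabla b)\neq0$. Each of these finitely many equations therefore either confines $q$ to a hyperplane or determines $\gamma$ from $q$. We choose $q$ and then $\gamma$ to violate all of them.
\end{proof}

We call this operation \emph{inserting} $\B$ at $p$ within $O$. By (i), it increases the stabbing number by at most $\st(\B)$ and preserves all corners outside $O$. Next, we make the hiding argument of Section \ref{sec:bg} precise. Call a flat $\Lambda\subset\R^m\times\R^j$ \emph{$K$-steep} if
\[ \|x-x'\|\le K\|z-z'\|_\infty\qquad\text{for all }(x,z),(x',z')\in\Lambda. \]

\begin{lemma}\label{lem:hide}
Let $\A$ be a simple diagram on $\R^m$ with $\st(\A)\le s$, normalized by adding an affine function so that $f_\A\ge1$. For $\varepsilon>0$, consider the functions
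\[ \A^\diamond=\{\varepsilon a(x):a\in\A\}\cup\{\pm z_1,\dots,\pm z_j\} \]
on $\R^m\times\R^j$.
\begin{enumerate}
\item[(i)] The set $\A^\diamond$ is a simple diagram, and $\st(\A^\diamond)\le s+2j$.
\item[(ii)] Suppose that the gradients of $\A$ affinely span $\R^m$ and that at most $m+1$ cells of $\A$ are unbounded. Given $K>0$, there are $\varepsilon,\rho>0$ and a set $T$ of at least $|\A|/(m+1)$ corners of $\A^\diamond$ with the following property. For a flat $\Lambda$ of dimension at most $j$, let $w(\Lambda)$ be the number of cells of $\A^\diamond$ that $\Lambda$ meets plus the number of points of $T$ within distance $\rho$ of $\Lambda$. Then $w(\Lambda)\le2s+2j$ always, and $w(\Lambda)\le2(m+j)+3$ if $\Lambda$ is $K$-steep.
\end{enumerate}
\end{lemma}

\begin{proof}
The maximum of $\A^\diamond$ is positive everywhere, so an antipodal pair $\pm z_i$ is never active at the same point. The active functions of the form $\pm z_i$ therefore have linearly independent gradients in $\R^j$. The other active functions have affinely independent gradients in $\R^m$, since the cell of $\varepsilon a$ is
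\[ \{(x,z):x\in C(a),\ \|z\|_\infty\le\varepsilon f_\A(x)\}. \]
Each $\varepsilon a$ is the only active member at some point $(x,0)$, and each $\pm z_i$ is the only active member far along the $z_i$-axis. Hence, $\A^\diamond$ is a simple diagram. If a flat meets the cell of $\varepsilon a$, then its projection to $\R^m$ meets $C(a)$. This proves (i).

For (ii), choose one corner in each cell of $\A$, and let $S$ be the set of chosen corners. A corner lies in exactly $m+1$ cells, so $|S|\ge|\A|/(m+1)$. Distinct points of $S$ were chosen by distinct cells, so a flat of dimension at most $j$ contains at most $s$ points of $S$. Let
\[ T=\{(c,\varepsilon f_\A(c)\mathbf{1}):c\in S\},\qquad\text{where }\mathbf 1=(1,\dots,1)\in\R^j. \]
At each of these points, $m+1+j$ members are active, so they are corners. Take $\rho\le\varepsilon$ small enough for the observation at the end of Section \ref{sec:bg} to apply to $S$. By projecting to $\R^m$, we see that at most $s$ points of $T$ lie within distance $\rho$ of $\Lambda$. Together with (i), this gives $w(\Lambda)\le2s+2j$.

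It remains to choose $\varepsilon$. Let $R$ bound $f_\A$ on $S$ and on the bounded cells of $\A$. No $m+2$ cells have a common point. By compactness, there is $\eta>0$ such that a set of diameter at most $\eta$ meets at most $m+1$ bounded cells and contains at most one point of $S$. Choose $\varepsilon$ with $2K\varepsilon(R+1)+2\varepsilon\le\eta$, and let $\Lambda$ be $K$-steep.

A point $(x,z)\in\Lambda$ in the cell of some $\varepsilon a$ with $C(a)$ bounded has $\|z\|_\infty\le\varepsilon R$. The $x$-coordinates of all such points thus form a set of diameter at most $2K\varepsilon R\le\eta$. Hence, $\Lambda$ meets at most $m+1$ cells of this kind, and there are at most $m+1+2j$ other cells. Similarly, any two points of $T$ within distance $\rho$ of $\Lambda$ have $x$-coordinates at distance at most $K\varepsilon(R+2)+2\varepsilon\le\eta$, so they coincide. Adding these counts gives $w(\Lambda)\le2(m+j)+3$.
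\end{proof}

We will use many copies of $\A^\diamond$, tilted so that every flat is steep for almost all of the tilts. Suitable tilts come from a classical property of Wronskians, which was used in the same way to build subspace designs in \cite{GK}.

\begin{lemma}\label{lem:tilt}
Let $D=m+j$. For every $h\ge1$, there are linear isomorphisms $\theta_1,\dots,\theta_h:\R^D\to\R^m\times\R^j$ and $K>0$ such that, for every flat $\Lambda\subset\R^D$ of dimension at most $j$, the flat $\theta_t(\Lambda)$ is $K$-steep for all but at most $jD$ values of $t$.
\end{lemma}

\begin{proof}
Identify $\R^D$ with the real polynomials $g$ of degree less than $D$, and set
\[ \theta_t(g)=\Big(\big(g^{(j)}(t),\dots,g^{(D-1)}(t)\big),\ \big(g(t),g'(t),\dots,g^{(j-1)}(t)\big)\Big). \]
Steepness passes to translates and to subflats, so it suffices to consider linear subspaces $\Lambda$ of dimension $j$. The second component of $\theta_t$ is injective on $\Lambda$ unless the Wronskian of a basis of $\Lambda$ vanishes at $t$. Since the basis is linearly independent, its Wronskian is a nonzero polynomial, and its degree is at most $jD$. For each $t\in\{1,\dots,h\}$ that is not a root, the flats $\theta_t(\Lambda')$ are steep with a common constant for all $\Lambda'$ in a neighborhood of $\Lambda$ in the Grassmannian. The Grassmannian is compact, so one constant $K$ works for all $\Lambda$.
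\end{proof}

We may now assemble the counterpart of Theorem \ref{thm:recursion}. Say that a pair $(N,s)$ is \emph{attainable} in $\R^m$ if, for every integer $1\le n\le N$, there is a simple diagram on $\R^m$ with exactly $n$ members and stabbing number at most $s$.

\begin{prop}\label{prop:step}
Let $m,N,h$ be positive integers, and let $D=m+j$. If $(N,s)$ is attainable in $\R^m$, then
\[ \Big(\big(\tfrac{N}{m+1}\big)^h,\ C_D(s+h)\Big) \]
is attainable in $\R^D$, where $C_D$ depends only on $D$.
\end{prop}

\begin{proof}
Let $\A$ be obtained by inserting a simple diagram with $N$ members and stabbing number at most $s$ at the corner of $\Sigma_m$. Then $\A$ satisfies the hypotheses of Lemma \ref{lem:hide}(ii) with $s'=s+m+1$ in place of $s$. Take $\theta_1,\dots,\theta_h$ and $K$ from Lemma \ref{lem:tilt}, and then take $\A^\diamond$, $T$, $\rho$, and $w$ from Lemma \ref{lem:hide}.

Start with $\Sigma_D$ and $S_0=\{0\}$, and perform $h$ rounds of insertions. At the start of round $t$, we have a set $S_{t-1}$ of corners, any $j+2$ of which are affinely independent. The round has two stages.

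First, choose disjoint balls $O_p$ centered at the points $p\in S_{t-1}$, so small that a flat of dimension at most $j$ meets at most $j+1$ of them. Insert $\{b\circ\theta_t:b\in\A^\diamond\}$ at each $p$ within $O_p$. Let $H_p$ be the resulting homothety, and let $G_p=H_p\circ\theta_t^{-1}$. The points $G_p(\tau)$ with $\tau\in T$ are now corners.

Second, choose disjoint balls centered at these corners, so that the ball at $G_p(\tau)$ lies in $O_p$ and in the image under $G_p$ of the ball of radius $\rho$ about $\tau$. Insert $\Sigma_D$ within each of them in turn. Each such insertion creates a corner at the point $q$ of Lemma \ref{lem:insert}. Since $j<D$, we may choose $q$ outside the affine hull of any $j+1$ or fewer points chosen earlier in this stage. Let $S_t$ be the set of these points $q$. This completes the round.

All diagrams in this process are simple. The last one has at least $|S_h|=|T|^h\ge(N/(m+1))^h$ members.

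Now let $\Lambda$ be a flat of dimension at most $j$. Cells only shrink, so it suffices to count the cells that meet $\Lambda$ at the moment they are created. The cells created in round $t$ lie in the balls $O_p$, and $\Lambda$ meets at most $j+1$ of these. By Lemma \ref{lem:insert}(i), the number of cells created in $O_p$ during this round that meet $\Lambda$ is at most $(D+1)\,w(G_p^{-1}(\Lambda))$. The flat $G_p^{-1}(\Lambda)$ is a translate of $\theta_t(\Lambda)$, so it is $K$-steep in all but at most $jD$ rounds. Hence, every diagram in the process has stabbing number at most
\[ (D+1)+(j+1)(D+1)\big(h(2D+3)+jD(2s'+2j)\big)=O(s+h). \]

Finally, we must obtain exactly $n$ members for each $n\le(N/(m+1))^h$. If $n\le D+1$, take $n$ members of $\Sigma_D$. Otherwise, perform the insertions one at a time and stop at the last diagram with at most $n$ members. The number $u$ of missing members satisfies $u<|\A^\diamond|=N+m+1+2j$. If $u>2j$, take a simple diagram $\B$ on $\R^m$ with $\min(N,u-2j)$ members and $\st(\B)\le s$, and insert $\B^\diamond$. In either case, at most $m+2j$ members are still missing, and we supply them by inserting diagrams with one member. A corner is always available, since our diagrams contain $\Sigma_D$. By Lemma \ref{lem:hide}(i), these last insertions add at most $s+m+4j$ to the stabbing number.
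\end{proof}

The last ingredient converts diagrams back into polytopes.

\begin{lemma}\label{lem:cap}
Let $\B$ be a diagram on $\R^{d-1}$ with $n$ members such that every $j$-flat meets the interiors of at most $s$ cells. Then there is a $d$-polytope $P$ with $n+d$ vertices and $\sigma_k(P)\le s+d$, which is simplicial if $\B$ is simple. Furthermore, $\conv(P\cup-P)$ has $2(n+d)$ vertices, and its $k$-dimensional shadows have at most $2(s+d)$ vertices.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_d$ be the gradients of $\Sigma_{d-1}$, and choose $\rho>0$ with $2\rho\max_i\|a_i\|<1$. Insert $\B$ into the diagram $\{a_i\cdot x+1\}$ within the ball of radius $\rho$ about the origin. Identify each member $a\cdot x+c$ of the result with the point $(a,c)\in\R^d$, and let $P$ be the convex hull of these $n+d$ points. Each point uniquely maximizes some functional $(x,1)$, so it is a vertex.

For an inserted point $(a,c)$, the vector $a$ is interior to $\conv(a_1,\dots,a_d)$ by Lemma \ref{lem:insert}(iii). Thus, $c>1$, since otherwise this member would never be the only active one. In particular, $P$ has dimension $d$. For any nonzero functional $(x,y)$ with $y\le0$, we have
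\[ a\cdot x+cy\le a\cdot x+y\le\max_i\,(a_i\cdot x+y), \]
where the first inequality is strict if $y<0$ and the second is strict if $x\ne0$. Hence, the inserted points maximize only functionals with $y>0$. It follows that the vertex set of each proper face is either contained in $\{(a_i,1)\}$ or is the set of members active at some point. So $P$ is simplicial if $\B$ is simple.

Let $\pi:\R^d\to\R^k$ be a surjection that attains $\sigma_k(P)$ and is injective on the vertices. The points $x$ for which $(x,1)$ factors through $\pi$ form a $j$-flat $\Lambda$ or the empty set. If the inserted member $b'$ maps to a vertex of $\pi(P)$, then it is the only active member at some point of $\Lambda$. In that case, $H^{-1}(\Lambda)$ meets the interior of $C(b)$, where $H$ is the homothety of the insertion. This happens for at most $s$ members, so $\sigma_k(P)\le s+d$.

For $\|x\|<2\rho$, all $n+d$ members are positive at $x$, so the functional $(x,1)$ is positive on $P$ and negative on $-P$. Every member is the only active one at some such $x$. Indeed, the inserted cells lie in the ball of radius $\rho$, and the other cells agree with the cones of $\Sigma_{d-1}$ outside that ball. Hence, all vertices of $P$, and by symmetry all vertices of $-P$, are distinct vertices of $\conv(P\cup-P)$. Each vertex of a shadow of this polytope is a vertex of the corresponding shadow of $P$ or of $-P$, which gives the last bound.
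\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b) and (c)]
Write $d-1=m+rj$ with $1\le m\le j$, and let $h\ge d^2$ be even. The pair $(h,h)$ is attainable in $\R^m$, as we may take subsets of $\Sigma_m$ or repeatedly insert one-member diagrams into it. For $N\ge d^2$, we have $(N/d)^h\ge N^{h/2}\ge d^2$. Applying Proposition \ref{prop:step} $r$ times therefore shows that
\[ \big(h^{(h/2)^r},\ Ch\big) \]
is attainable in $\R^{d-1}$, where $C$ depends only on $d$. Given $n$, take the least even $h\ge d^2$ with $(h/2)^r\log h\ge\log n$. Then $h=O((\log n/\log\log n)^{1/r})$. Both statements follow by applying Lemma \ref{lem:cap} to a simple diagram with $n-d$ members and stabbing number at most $Ch$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
The upper bound is part (b). For the lower bound, let $P$ be a $d$-polytope with $n$ vertices, and let $s=\sigma_k(P)$. If $s>\log n$, there is nothing to prove. Otherwise, part (a) gives
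\[ s^r\ge\frac{\log n}{(2k+1)\log s}\ge\frac{\log n}{(2k+1)\log\log n}. \qedhere \]
\end{proof}

With the theorem in hand, we deduce Corollary \ref{cor:main}.

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (a), move the interior point to the origin. The section by a linear subspace is polar to the orthogonal projection of the polar polytope onto that subspace. The claim and its sharpness thus follow from Theorem \ref{thm:main}(d). For (b), apply Lemma \ref{lem:cap} to a diagram defining the subdivision, and apply Theorem \ref{thm:main}(d) to the resulting polytope. The diagrams built in the proof of Theorem \ref{thm:main}(b) show that the bound is sharp.
\end{proof}

Thus, for polytopes whose $k$-dimensional shadows have at most $s$ vertices, with $s$ large, the logarithm of the largest possible number of vertices has order $s^r\log s$. It gains one factor of $s$ for every $k-1$ added dimensions, which is exactly the room needed for one more cross-polytope $\diamond^{k-1}$.

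\end{document}
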